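\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calA{\mathcal{A}}
\newcommand\calD{\mathcal{D}}
\newcommand\calE{\mathcal{E}}
\newcommand\calH{\mathcal{H}}
\newcommand\calS{\mathcal{S}}
\newcommand\calV{\mathcal{V}}
\newcommand\gra{\mathfrak{a}}
\newcommand\grm{\mathfrak{m}}
\newcommand\aff{\mathrm{aff}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Frac{\operatorname{Frac}}
\newcommand\ord{\operatorname{ord}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ten{\otimes}

\begin{document}

\title[The Paley--Wiener theorem for the asymptotic Hecke algebra]{A short proof of the Paley--Wiener theorem for the asymptotic Hecke algebra}
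\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive $p$-adic group and $J$ Lusztig's asymptotic Hecke algebra. Braverman and Kazhdan described $J$ as an algebra of operators on tempered representations which depend rationally on unramified twists and have no poles in the closed positive chamber. The existing proofs rest on the Kazhdan--Lusztig classification and on descriptions of $J$ by equivariant $K$-theory. We give a short proof that uses neither. It needs only the basic properties of cells and classical harmonic analysis on $G$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Notation}
Let $F$ be a non-archimedean local field with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field of order $q$. Let $G$ be the group of $F$-points of a split connected reductive group. Fix a split maximal torus $T$, a Borel subgroup $B\supset T$ and the corresponding Iwahori subgroup $I\subset G(\mathcal O)$. We write $\Lambda$ for the cocharacter lattice, $\Delta\subset\Lambda$ for the simple coroots, $W$ for the Weyl group, and $W_\aff=\Lambda\rtimes W$. An element $\lambda\in\Lambda$ is represented in $G$ by $\lambda(\varpi^{-1})$. The Hecke algebra of $W_\aff$ over $\calA=\CC[v,v^{-1}]$ is denoted by $\calH_\aff$. Its specialization at $v=q^{1/2}$ is the Iwahori--Hecke algebra $H=\calH(G,I)$.

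For a parabolic subgroup $P$ with Levi subgroup $M\supset T$, let $X_M$ be the complex torus of unramified characters of $M$. Call $\chi\in X_M$ \emph{positive} if $|\chi(\alpha(x))|\geq1$ whenever $|x|\geq 1$ and $\alpha$ is the coroot of a root in the unipotent radical of $P$. Such characters form a set $X_P^+$, which contains the unitary ones. Normalized induction is denoted by $i_P$. Restriction to $G(\mathcal O)$ realizes all the $i_P(\sigma\ten\chi)$ on one space, so an operator on them can be a smooth, rational or regular function of $\chi$.

\subsection{Tempered representations}
Tempered representations are taken to be unitary and of finite length. We use two standard facts (see \cite{Wal}).

\smallskip
(F1) The functor $i_P$ preserves temperedness. Every irreducible tempered representation is a summand of some $i_P(\delta)$ with $\delta$ in the discrete series. Up to unitary unramified twists, each $M$ has finitely many such $\delta$ with $\delta^{I\cap M}\neq0$.

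(F2) If $P$ and $P'$ have the same Levi subgroup, there is an intertwining operator $i_P(\delta\ten\chi)\to i_{P'}(\delta\ten\chi)$ which is rational in $\chi$ and generically invertible.

\smallskip
By a \emph{collection} we mean a choice of $\eta_\pi\in\End_\CC(\pi^I)$ for each irreducible tempered $\pi$, compatible with isomorphisms. It extends by additivity to all tempered $\pi$, and then commutes with all $G$-maps. The next statement is the Iwahori part of Harish-Chandra's Plancherel theorem (\cite[\S\S VII--VIII]{Wal}; see also \cite{DO}).

\begin{Thm}\label{T:HC}
Let $\eta$ be a collection such that $\eta_{i_P(\delta\ten\chi)}$ is a smooth function of the unitary character $\chi$, for all $P$ and all $\delta$ in the discrete series. Then there is an $I$-biinvariant Schwartz function $f$ with $\eta_\pi=\pi(f)$ for all $\pi$. Consequently some sequence in $H$ converges to $\eta$, in the $C^\infty$ topology, on each of these families.
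\end{Thm}

The last sentence holds because $H$ is dense in the Schwartz algebra and the Fourier transform is continuous.

\subsection{Asymptotic Hecke algebra}
Lusztig \cite{Cells2} constructed a $\CC$-algebra $J$ and a homomorphism $\phi:\calH_\aff\to J\ten\calA$; both are recalled in Section \ref{SS:J}. Specializing $\phi$ gives a homomorphism $H\to J$.

Let $\calE^I_{\mathcal J}(G)$ be the algebra of collections $\eta$ with the following property. For every $P$ and every irreducible tempered representation $\sigma$ of $M$, the function $\chi\mapsto\eta_{i_P(\sigma\ten\chi)}$ on unitary characters is the restriction of a rational function $\eta_{P,\sigma}$ on $X_M$ which is regular at all points of $X_P^+$. We shall prove the following theorem of Braverman and Kazhdan \cite[Theorem 1.8]{BK}.

\begin{Thm}\label{T:main}
\begin{enumerate}
\item For an irreducible tempered representation $\pi$ of $G$, the $H$-module $\pi^I$ has a unique extension to a $J$-module.
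\item For an irreducible tempered representation $\sigma$ of $M$ and $\chi\in X_P^+$, the $H$-module $i_P(\sigma\ten\chi)^I$ has a unique extension to a $J$-module.
\item These actions define an isomorphism $J\to\calE^I_{\mathcal J}(G)$.
\end{enumerate}
\end{Thm}

In \cite{BK} the group is adjoint and uniqueness in (2) is asserted up to isomorphism. Neither restriction is needed here.

\subsection{Normalizations}
We define $\phi$ by means of the Kazhdan--Lusztig basis usually called $C'_w$. The other basis would interchange the trivial and Steinberg representations; this normalization is discussed in \cite{D1}.

Our sign of $\chi$ is that of \cite{Su,D3}: for strictly positive $\chi$, the representation $i_P(\sigma\ten\chi)$ has a unique irreducible quotient. In \cite{BK} the modules in (2) are written with $\chi^{-1}$. The two signs give equivalent theorems. Indeed, passing to contragredients replaces $\chi$ by $\chi^{-1}$, and conjugates $\phi$ by the anti-involutions $T_w\mapsto T_{w^{-1}}$ and $t_w\mapsto t_{w^{-1}}$.

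\subsection{Earlier proofs}
In \cite{BK}, parts (1) and (2) are deduced from the Kazhdan--Lusztig classification \cite{KL}, Lusztig's description of the simple $J$-modules in its terms \cite{Cells4}, and a theorem of Xi \cite{Xi}. The argument given there for (3) is incomplete, as Bezrukavnikov, Karpov and Krylov explain in \cite{BKK}. In particular, it overlooks that the fibres of $J$ over its centre need not be semisimple.

Two complete proofs are known, and both add further geometry. The one in \cite{BKK} first identifies $J$ with the equivariant $K$-theory of squares of fixed loci in Springer fibres. Dawydiak proves injectivity using the Plancherel formula \cite{D1}, and surjectivity \cite{D2} using the Bezrukavnikov--Ostrik description of $J$ \cite{BO}.

\subsection{The present proof}
We use no result of \cite{BK,BKK,BO,D1,D2,KL,Cells4,Xi}. All that we quote about $J$ is the list (J1)--(J3) below, which goes back to the papers that define it. The other inputs are (F1), (F2), Theorem \ref{T:HC}, Bernstein's presentation and the Langlands classification.

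There are two main steps. First we show that the simple $J$-modules are the standard modules of the Langlands classification. The degree bound in the definition of $J$ determines the shape of their weights, and a count finishes the argument. Then we apply Theorem \ref{T:HC} to Levi subgroups. This shows that any $\eta\in\calE^I_{\mathcal J}(G)$ agrees with an element of $J$ to any order at finitely many points, which forces $\eta\in J$.

Several ideas are borrowed. Lemma \ref{L:top} is essentially in \cite{Cells3}; see also \cite{Xi}. Testing temperedness by valuations of $\overline{\CC(v)}$, and the form $sv^b$ of the weights, come from \cite{Cells4}. Theorem \ref{T:simple} is known in geometric form (\cite[Theorem 4.2]{Cells4} and \cite[Corollary 2.6]{BK}). Lemma \ref{L:scale} is an easy case of Lusztig's reduction theorems \cite{Lgr} and of Opdam's scaling maps \cite{Op}. Surjectivity is also checked on completions in \cite{BKK}, and Suzuki \cite{Su} studies completions of the spectral algebra by passing to the same Levi subgroup as we do. Testing an operator on submodules of jets is familiar from Delorme's Paley--Wiener theorem \cite{Del}. What appears to be new is the direct proof of Theorem \ref{T:simple}, and the deduction of surjectivity in Lemma \ref{L:jets}.

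\section{Proof of Theorem \ref{T:main}}

\subsection{Definition of $J$}\label{SS:J}
Normalize the standard basis $T_w$ of $\calH_\aff$ so that $(T_r-v)(T_r+v^{-1})=0$ for simple reflections $r$. The Kazhdan--Lusztig basis $C_w$ is fixed by the involution $v\mapsto v^{-1}$, $T_w\mapsto T_{w^{-1}}^{-1}$, and satisfies $C_w-T_w\in\sum_{y<w}v^{-1}\ZZ[v^{-1}]T_y$. Write $C_xC_y=\sum h_{x,y,z}C_z$, and let $a(z)$ be the maximum of $\deg h_{x,y,z}$ over all $x,y$. The algebra $J$ has a basis $t_w$ ($w\in W_\aff$), and the coefficient of $t_z$ in $t_xt_y$ is that of $v^{a(z)}$ in $h_{x,y,z}$.

Let $J^i$ be the span of the $t_w$ with $a(w)=i$, and $H^{\geq i}\subset\calH_\aff$ the span of the $C_w$ with $a(w)\geq i$. Let $\psi:H^{\geq i}\to J^i\ten\calA$ send $C_w$ to $t_w$ if $a(w)=i$, and to $0$ otherwise. The following facts are due to Lusztig \cite{Cells1,Cells2}; see also \cite[Chapters 13--15, 18]{Lbook}. They pass from the Coxeter subgroup to $W_\aff$ because $C_{xw}=T_xC_w$ when $x$ has length $0$.

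\smallskip
(J1) The function $a$ is bounded, and each $H^{\geq i}$ is a two-sided ideal.

(J2) $J$ is associative and is the product of the algebras $J^i$. Its unit is $\sum_{w\in D}t_w$ for a finite set $D$, and $t_w\mapsto t_{w^{-1}}$ is an anti-automorphism. If $\varepsilon(\sum c_wt_w)=\sum_{w\in D}c_w$, then $\varepsilon(t_xt_y)=\delta_{xy,1}$.

(J3) Identify $H^{\geq i}/H^{\geq i+1}$ with $J^i\ten\calA$ by $\psi$. Then the left action of $\calH_\aff$ commutes with right multiplication by $J^i$, and the right action commutes with left multiplication.

\smallskip
Let $e_i$ be the sum of the $C_w$ with $w\in D$ and $a(w)=i$, so that $\psi(e_i)$ is the unit of $J^i$. By (J3), an element $h\in\calH_\aff$ acts on $J^i\ten\calA$ from the left as multiplication by $\phi^i(h)=\psi(he_i)$. Lusztig's homomorphism is $\phi=(\phi^i)$. Clearly $\phi^i(H^{\geq i+1})=0$. By (J3) again, $\phi$ takes central elements to central elements, and
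\begin{equation}\label{E:g}
\phi^i(h)=\psi(h)g_i\quad(h\in H^{\geq i}),\qquad\text{where }\ g_i=\psi(e_i^2)\in v^i\bigl(1+v^{-1}J^i[v^{-1}]\bigr).
\end{equation}
The coefficients of $\phi^i(C_w)$ have degree at most $i$ and are invariant under $v\mapsto v^{-1}$. Since $T_w\in\sum\ZZ[v^{-1}]C_y$ and $T_w^{-1}\in\sum\ZZ[v]C_y$, we get
\begin{equation}\label{E:deg}
\phi^i(T_w)\in v^iJ^i[v^{-1}],\qquad\phi^i(T_w^{-1})\in v^{-i}J^i[v].
\end{equation}

For real $u>1$, let $H_u$ be the specialization of $\calH_\aff$ at $v=u$. We keep the symbols $H^{\geq i},\psi,\phi,g_i$ after specializing. A $J$-module $Y$ gives an $H_u$-module $Y_u$; we drop the subscript when $u=q^{1/2}$. For $j\in J^i$ and $h\in H^{\geq i}\subset H_u$, choose $j*h\in H^{\geq i}$ with $\psi(j*h)=j\psi(h)$. By \eqref{E:g}, in any $J^i$-module $Y$,
\begin{equation}\label{E:star}
j(hy)=(j*h)y\qquad(y\in Y).
\end{equation}
Thus, when $H^{\geq i}Y_u=Y_u$, the action of $H_u$ determines that of $J^i$.

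\subsection{Representations of $\calH_\aff$ and $H$}\label{SS:rep}
We recall Bernstein's presentation \cite{Lgr}. The algebra $\calH_\aff$ contains $\calA[\Lambda]$, with basis $\theta_\lambda$, where $\theta_\lambda=T_\lambda$ for dominant $\lambda$. It is a free $\calA[\Lambda]$-module on either side with basis $T_w$ $(w\in W)$. It embeds in $\Frac(\calA[\Lambda])\rtimes W$ by
\begin{equation}\label{E:bern}
T_{r_\alpha}=v+c_\alpha(r_\alpha-1),\qquad c_\alpha=v^{-1}\,\frac{\theta_\alpha-v^2}{\theta_\alpha-1}\qquad(\alpha\in\Delta),
\end{equation}
where $r_\alpha$ is the reflection in $\alpha$. The same holds for each $H_u$.

In particular $H$ is finite over its central subalgebra $Z=\CC[\Lambda]^W$. So is $J$, because each $J^i$ is a subquotient of $H$. Hence simple modules over $H$ or $J$ are finite-dimensional, and each maximal ideal of $Z$ kills only finitely many of them.

For a standard Levi subgroup $M$, the subalgebra $H_{M,u}\subset H_u$ is generated by $\CC[\Lambda]$ and the $T_w$ with $w\in W_M$. Its centre is $\CC[\Lambda]^{W_M}$. If $W^M$ is the set of shortest representatives of $W/W_M$, then
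\[
\Ind N:=H_u\ten_{H_{M,u}}N=\bigoplus_{w\in W^M}T_w\ten N .
\]

Give $\gra=\Hom(\Lambda,\RR)$ a $W$-invariant scalar product, and use it to embed $\Lambda$ in $\gra$. Let $\gra^-$ be the cone spanned by $-\Delta$. It consists of the vectors whose product with every dominant vector is $\leq0$. The \emph{weights} of a finite-dimensional module are the characters $\omega:\Lambda\to\CC^*$ by which the $\theta_\lambda$ act on eigenvectors; note that $\log|\omega|\in\gra$. We regard each $\chi\in X_M$ as a character of $\Lambda$. For standard $P$, it is positive exactly when $\log|\chi|$ is dominant.

For dominant $\nu\in\gra$, let $M_\nu$ be the standard Levi subgroup whose simple coroots are those orthogonal to $\nu$, and put $n_\nu=|W\nu|=|W^{M_\nu}|$. For a finite-dimensional $H_u$-module $Y$, let $Y^\nu$ be the sum of the generalized weight spaces with
\[
\la\log|\omega|,\nu\ra=\la\nu,\nu\ra .
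\]
This condition is $W_{M_\nu}$-invariant, so $Y^\nu$ is an $H_{M_\nu,u}$-submodule. The functor $Y\mapsto Y^\nu$ is exact.

A \emph{datum} for $H_u$ is a pair $(\nu,N)$, where $\nu$ is dominant and $N$ is a simple $H_{M_\nu,u}$-module whose weights satisfy $\log|\omega|-\nu\in\gra^-\cap\nu^\perp$. For $u=q^{1/2}$ we have the following classical facts (\cite{Bor}, \cite[Chapters VI, VII]{Ren}; see \cite{So} for (R2) in terms of Hecke algebras).

\smallskip
(R1) For standard $P$ there is an isomorphism $i_P(\sigma)^I\simeq\Ind(\sigma^{I\cap M})$, functorial in the smooth representation $\sigma$. (Restriction to $H_M$ is the Jacquet functor for the opposite parabolic, and this is Bernstein's second adjointness.) By Casselman's criterion, $(\nu,N)$ is a datum if and only if $0\neq N\simeq(\sigma\ten e^\nu)^{I\cap M_\nu}$ with $\sigma$ irreducible and tempered.

(R2) (Langlands classification.) For a datum $(\nu,N)$, the \emph{standard module} $\Ind N$ has a unique simple quotient. This gives a bijection between data and simple $H$-modules, both taken up to isomorphism.

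\begin{Thm}\label{T:simple}
\begin{enumerate}
\item Restriction to $H$ is a bijection from simple $J$-modules to standard modules.
\item If the simple $J^i$-module $E$ has datum $(\nu,N)$, then $H^{\geq i}E=E$ and $\dim E=n_\nu\dim E^\nu$.
\item The simple $J$-modules have linearly independent classes in the Grothendieck group of finite-dimensional $H$-modules.
\end{enumerate}
\end{Thm}

The proof needs three lemmas.

\begin{Lem}\label{L:top}
Let $E$ be a simple $J^i$-module and $u>1$. Then $\ker g_i$ is the largest submodule of $E_u$ killed by $H^{\geq i}$, and $H^{\geq i}y=E$ for every $y\notin\ker g_i$. So $L(E)=E_u/\ker g_i$ is simple or zero. Every simple $H_u$-module is of the form $L(E)$.
\end{Lem}

\begin{proof}
The first assertion holds because $\phi^i(H^{\geq i})=J^ig_i$ by \eqref{E:g}. Given a simple $H_u$-module $L$, take the largest $i$ with $H^{\geq i}L\neq0$. Then $L$ is a quotient of $(H^{\geq i}/H^{\geq i+1})\ten_{H_u}L$, which by (J3) is a finite-dimensional $J^i$-module. So $L$ is a composition factor of $E_u$ for some simple $J^i$-module $E$. As $H^{\geq i}L\neq0$, it must be $L(E)$.
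\end{proof}

\begin{Lem}\label{L:weights}
Let $E$ be a simple $J$-module. There are a dominant $\nu\in\gra$ and pairs $(s_k,b_k)\in\Hom(\Lambda,\CC^*)\times\gra$, for $1\leq k\leq\dim E$, such that:
\begin{enumerate}
\item[(a)] for every $u>1$, the weights of $E_u$, with multiplicity, are the $s_ku^{b_k}$;
\item[(b)] $b_k\in\gra^-$ and $\la b_k,\log|s_k|\ra=0$;
\item[(c)] the vectors $\log|s_k|$ lie in $W\nu$, and each point of $W\nu$ occurs equally often.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $K$ be an algebraic closure of $\CC(v)$, with a compatible choice of rational powers of $v$. Consider the weights $\omega:\Lambda\to K^*$ of the $\calH_\aff$-module $E\ten K$. They are all $W$-conjugate, since $\calA[\Lambda]^W$ acts by scalars.

By \eqref{E:bern}, the element $(\theta_\alpha-v^2)r_\alpha$ lies in $\calH_\aff$, and its square is $(\theta_\alpha-v^2)(\theta_{-\alpha}-v^2)$. So $\omega$ and $r_\alpha\omega$ have the same multiplicity unless $\omega(\alpha)=v^{\pm2}$. Let $f:K^*\to\RR$ be a homomorphism with $f(v)=0$, so that $f\circ\omega\in\gra$. If $r_\alpha$ moves $f\circ\omega$, then $\omega(\alpha)\neq v^{\pm2}$. We conclude:

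\smallskip
$(*)$ The vectors $f\circ\omega$ cover one $W$-orbit with constant multiplicity. For each weight $\omega$ there is $w\in W$ such that $w\omega$ is a weight and $f\circ w\omega$ is dominant.

\smallskip
Call $d:K^*\to\QQ$ a \emph{degree} if $-d$ is a valuation extending $\ord_{v=\infty}$, or $d$ is a valuation extending $\ord_{v=0}$. In both cases $d(v)=1$. Let $\lambda$ be dominant. Applying \eqref{E:deg} to $\theta_\lambda^n=T_{n\lambda}$ in the first case, and to its inverse in the second, shows that $n\,d(\omega(\lambda))$ is bounded above for $n\geq1$. Therefore $d\circ\omega\in\gra^-$ for every weight $\omega$. With $w$ as in $(*)$,
\[
\la d\circ\omega,f\circ\omega\ra=\la d\circ w\omega,f\circ w\omega\ra\leq0 .
\]
The same holds for $-f$, so
\begin{equation}\label{E:orth}
\la d\circ\omega,f\circ\omega\ra=0 .
\end{equation}

For two degrees $d,d'$ take $f=d-d'$. Then \eqref{E:orth}, applied to $d$ and to $d'$, gives $\|d\circ\omega-d'\circ\omega\|^2=0$. So $b=d\circ\omega$ does not depend on $d$. The algebraic function $\omega(\lambda)v^{-b(\lambda)}$ therefore has no zeros or poles over $v=0$ or $v=\infty$. It has none elsewhere, because $\omega(\pm\lambda)$ are integral over $\calA$. Hence it is a constant $s(\lambda)$, and $\omega=sv^b$.

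Specializing characteristic polynomials gives (a). As $\RR$ is divisible, we can choose $f$ with $f(cv^k)=\log|c|$ for $c\in\CC^*$ and $k\in\QQ$. Then \eqref{E:orth} gives (b), and $(*)$ gives (c).
\end{proof}

By (b) and (c), for each weight $\omega=s_ku^{b_k}$ of $E_u$ and each dominant $\mu$,
\begin{equation}\label{E:ineq}
\la\log|\omega|,\mu\ra\leq\la\log|s_k|,\mu\ra\leq\la\nu,\mu\ra .
\end{equation}
For $\mu=\nu$, equality holds throughout exactly when $\log|s_k|=\nu$. So for every $u>1$,
\begin{equation}\label{E:dim}
\dim E=n_\nu\dim E_u^\nu ,
\end{equation}
and the weights of $E_u^\nu$ satisfy the condition in the definition of a datum.

\begin{Lem}\label{L:scale}
Fix a dominant $\nu$ and $u,u'>1$. There is a bijection between the data $(\nu,N)$ for $H_u$ and those for $H_{u'}$ which preserves $\dim N$. It replaces each weight $su^b$, where $\log|s|=\nu$, by $s{u'}^b$.
\end{Lem}

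\begin{proof}
Put $M=M_\nu$. Every character of $\Lambda$ is uniquely of the form $su^b$ with $\log|s|=\nu$ and $b\in\gra$. The bijection $su^b\mapsto s{u'}^b$ is $W_M$-equivariant. Let $\Omega$ be a $W_M$-orbit and $\Omega'$ its image. It suffices to identify the completions of $H_{M,u}$ and $H_{M,u'}$ at these central characters, compatibly with the decomposition of modules into generalized weight spaces.

Let $R$ be the product of the completed local rings of $\CC[\Lambda]$ at the points of $\Omega$. Its idempotents cut out the generalized weight spaces. Since completion is flat, the completion of $H_{M,u}$ is the subring of $\Frac(R)\rtimes W_M$ generated by $R$ and the $c_\alpha(r_\alpha-1)$, for the simple coroots $\alpha$ of $M$. Here $\Frac$ is the total ring of fractions.

Identify $R$ with the analogous ring for $\Omega'$, using translation by $(u'/u)^b$ at the point $su^b$. This is $W_M$-equivariant. For $\alpha$ as above we have $|s(\alpha)|=1$. So $\theta_\alpha-u^k$ vanishes at $su^b$ if and only if $s(\alpha)=1$ and $b(\alpha)=k$. In that case $\theta_\alpha-{u'}^k$ corresponds to $(u'/u)^k(\theta_\alpha-u^k)$. Otherwise both functions are units at this point. Taking $k=0$ and $k=2$, we see that the two versions of $c_\alpha$ differ by a unit of $R$. Hence the two subrings coincide.
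\end{proof}

\subsection{Proof of Theorem \ref{T:simple}}
Fix a maximal ideal $\grm\subset Z$. Let $\calS$ be the set of simple $J$-modules killed by $\grm$, and $\calD$ the set of data for $H$ whose standard module is killed by $\grm$. Both sets are finite. Define the \emph{size} of a datum $(\mu,N)$ to be $(\|\mu\|,\dim N)$, and order sizes lexicographically. We compare two maps $\calS\to\calD$.

\medskip\noindent
\emph{Step 1.} By \eqref{E:g} we can choose $u$ so large that the relevant $g_i$ is invertible on $E_u$ for every $E\in\calS$. The modules $E_u$ are then simple by Lemma \ref{L:top}. They are pairwise non-isomorphic by \eqref{E:star}, since $i$ is the largest index with $H^{\geq i}E_u\neq0$.

Let $\nu$ be attached to $E$ by Lemma \ref{L:weights}. For a nonzero submodule $N\subset E_u^\nu$, the map $\Ind N\to E_u$ is onto. By \eqref{E:dim}, it follows that $N=E_u^\nu$ and that this map is bijective. So $(\nu,E_u^\nu)$ is a datum for $H_u$, and it determines $E$. Lemma \ref{L:scale} turns it into a datum $\kappa(E)$ for $H$. Its weights are weights of the $H$-module $E$, by Lemma \ref{L:weights}(a), so it lies in $\calD$. We obtain an injection $\kappa:\calS\to\calD$, and $\kappa(E)$ has size $(\|\nu\|,\dim E^\nu)$.

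\medskip\noindent
\emph{Step 2.} From now on $u=q^{1/2}$. When $L(E)\neq0$, let $\kappa'(E)$ be its datum. By Lemma \ref{L:top} and (R2), every element of $\calD$ arises in this way. But $|\calS|\leq|\calD|$ by Step 1. Hence $L(E)\neq0$ for all $E\in\calS$, and both $\kappa$ and $\kappa'$ are bijections.

\medskip\noindent
\emph{Step 3.} Let $\kappa'(E)=(\mu,N)$. Then $N$ embeds in $L(E)$, so any weight $\omega$ of $N$ is a weight of $E$. By \eqref{E:ineq},
\[
\|\mu\|^2=\la\log|\omega|,\mu\ra\leq\la\nu,\mu\ra .
\]
So either $\|\mu\|<\|\nu\|$ or $\mu=\nu$. In the second case $N\subset L(E)^\nu$, and $L(E)^\nu$ is a quotient of $E^\nu$. In both cases the size of $\kappa'(E)$ is at most that of $\kappa(E)$. Since $\kappa$ and $\kappa'$ are bijections onto the same finite set, the sizes are equal for every $E$.

Thus $\mu=\nu$, and $E^\nu$ maps isomorphically onto $N\subset L(E)$. In particular $E^\nu\not\subset\ker g_i$, so $E^\nu$ generates $E$ by Lemma \ref{L:top}. The surjection $\Ind N\to E$ is bijective by \eqref{E:dim}. As $\kappa'$ is a bijection, this proves (1). Part (2) follows from Lemma \ref{L:top} and \eqref{E:dim}.

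Finally, the $L(E)$ are distinct. If $E$ is a $J^i$-module, then $H^{\geq i}$ kills all composition factors of $E$ except $L(E)$, and $H^{\geq i+1}$ kills $E$. So the classes of the $E$ are unitriangular with respect to those of the $L(E)$, which proves (3). \qed

\subsection{Families}
Let $P$ be standard and $\sigma$ irreducible tempered with $\sigma^{I\cap M}\neq0$. Put
\[
\calV=\Ind\bigl(\sigma^{I\cap M}\ten\CC[X_M]\bigr),
\]
where the second factor is the universal unramified twist. This is a free $\CC[X_M]$-module with fibres $V_\chi=i_P(\sigma\ten\chi)^I$. Applying (R1) to the universal twist shows that it gives the same notion of regularity in $\chi$ as before.

Let $\chi\in X_P^+$ and $\nu=\log|\chi|$. Inducing first to $M_\nu$ and using (F1), we see that $V_\chi$ is a direct sum of standard modules with data $(\nu,\cdot)$. By Theorem \ref{T:simple} it is therefore a direct sum of simple $J$-modules. If $\chi$ is strictly positive, that is, if $M_\nu=M$, there is only one summand.

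\begin{Prop}\label{P:family}
For $\chi\in X_P^+$, this is the only extension of $V_\chi$ to a $J$-module. Each $j\in J$ acts by a rational function of $\chi$ which is regular on $X_P^+$.
\end{Prop}

\begin{proof}
Let $i$ be the largest index with $H^{\geq i}\calV\neq0$. Let $U\subset X_M$ be the Zariski open set where $H^{\geq i}V_\chi=V_\chi$. Strictly positive characters are Zariski dense, so $H^{\geq i}V_\chi\neq0$ for one of them. That character lies in $U$ by Theorem \ref{T:simple}(2). Thus $U$ is nonempty.

For $\chi\in X_P^+$, the submodule $H^{\geq i}V_\chi$ is the sum of those summands which are $J^i$-modules, and \eqref{E:star} holds in $V_\chi$. Since $X_P^+$ is Zariski dense, the formula
\[
j\Bigl(\sum h_ky_k\Bigr)=\sum(j*h_k)y_k\qquad(j\in J^i,\ h_k\in H^{\geq i},\ y_k\in\calV)
\]
gives a well-defined $\CC[X_M]$-linear action of $J^i$ on $H^{\geq i}\calV$, extending that of $H$.

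We claim that every $\chi\in X_P^+$ lies in $U$. Choose a cocharacter $\gamma:\CC^*\to X_M$ such that the curve $z\mapsto\chi\gamma(z)$ meets $U$. This is possible because the torsion points of $X_M$ are dense. Let $\calV'$ be the pull-back of $\calV$ to this curve. The unit circle maps into $X_P^+$, so the same formula makes $H^{\geq i}\calV'$ a $J^i$-module. Now $H^{\geq i}\calV'\subset\calV'$ are free $\CC[z^{\pm1}]$-modules of the same rank. Their fibres at $z=1$ therefore have the same character as $H$-modules. So $V_\chi$ has the same class in the Grothendieck group as a $J^i$-module. By Theorem \ref{T:simple}(3), all its summands are $J^i$-modules, and the claim follows.

By Theorem \ref{T:simple}(3) again, any extension of $V_\chi$ to $J$ has only $J^i$-modules as composition factors. It is thus a $J^i$-module, and is determined by \eqref{E:star}. Finally, $H^{\geq i}\calV$ and $\calV$ coincide over $U$, so the action of $J$ is regular on $U\supset X_P^+$.
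\end{proof}

\subsection{Proof of Theorem \ref{T:main}: existence and injectivity}
Every parabolic subgroup is conjugate to a standard one, so Proposition \ref{P:family} gives (2). The case $P=G$ is (1). By uniqueness, the actions of $J$ are compatible with isomorphisms, and with the decomposition of $i_P(\sigma\ten\chi)$ into irreducibles for unitary $\chi$. So the proposition also gives a homomorphism $J\to\calE^I_{\mathcal J}(G)$.

Let $j$ be in its kernel. By rationality $j$ kills all standard modules, hence all simple $J$-modules. So $j$ lies in the Jacobson radical, which is a nil ideal because $J$ has countable dimension over $\CC$. Put $(\sum c_wt_w)^*=\sum\bar c_wt_{w^{-1}}$. By (J2) this is an anti-involution, and $\varepsilon(xx^*)=\sum|c_w|^2$ for $x=\sum c_wt_w$. Thus $xx^*\neq0$ whenever $x\neq0$. If $j\neq0$, it follows by repeated squaring that $jj^*$ is not nilpotent, a contradiction.

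\subsection{Proof of Theorem \ref{T:main}: surjectivity}
Fix $\eta\in\calE^I_{\mathcal J}(G)$. We first approximate it at finitely many points.

\begin{Lem}\label{L:jets}
Consider finitely many triples $(P_k,\delta_k,\chi_k)$, with $\delta_k$ in the discrete series of the Levi subgroup of $P_k$ and $\chi_k\in X_{P_k}^+$. For every $n$ there is $j\in J$ such that $(\eta-j)_{P_k,\delta_k}$ vanishes to order $n$ at $\chi_k$ for all $k$.
\end{Lem}

\begin{proof}
After conjugation we may assume that the $P_k$ are standard. Let $\calV_k$ be the corresponding families and $\grm_k$ the ideal of $\chi_k$. Both $J$ and $\eta$ act on the finite-dimensional space
\[
Y=\bigoplus_k\calV_k/\grm_k^n\calV_k .
\]
We shall show that $\eta$ preserves every $J$-submodule $Y'\subset Y$. Triples may be repeated, so this also applies to the sum of $\dim Y$ copies of $Y$. Take there the submodule generated by a vector whose components form a basis of $Y$. Its stability under $\eta$ says that $\eta$ acts on $Y$ as some $j\in J$, as required.

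The composition factors of the $k$-th summand, as a $J$-module, have data $(\log|\chi_k|,\cdot)$. Group the summands by the value of $\log|\chi_k|$. Different groups have no common composition factor, so $Y'$ is the sum of its intersections with them. We may therefore assume that $\log|\chi_k|=\nu$ for all $k$. Let $M=M_\nu$, with standard parabolic $P$. Induction in stages gives
\begin{equation}\label{E:Y}
Y=\Ind N=\bigoplus_{w\in W^M}T_w\ten N,
\end{equation}
where the $H_M$-module $N$ is formed like $Y$, with $M$ in place of $G$.

\medskip\noindent
\emph{Step 1: $Y'=\Ind N'$ for a submodule $N'\subset N$.} By Theorem \ref{T:simple}(2) and exactness, $\dim Y=n_\nu\dim Y^\nu$, and likewise for $Y'$. The composition factors of $N$ are tempered modules twisted by $e^\nu$, so $N\subset Y^\nu$. Comparing dimensions gives $N=Y^\nu$. Hence $N'=(Y')^\nu$ is contained in $N$, and $\Ind N'\subset Y'$ is an equality for the same reason.

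\medskip\noindent
\emph{Step 2: the matrix entries of $\eta$ in \eqref{E:Y} lie in the image of $H_M$ in $\End_\CC(N)$.} Fix $w,w'\in W^M$. For an irreducible tempered representation $\tau$ of $M$, let $\xi_\tau$ be the $(w,w')$ entry of the operator $\eta_{P,\tau}(e^\nu)$ on $\bigoplus T_w\ten\tau^{I\cap M}$. Then $\xi$ is a collection for $M$.

Let $Q\subset P$ be a standard parabolic with Levi subgroup $L$. Let $\delta$ be in the discrete series of $L$, let $\chi\in X_L$ be unitary, and decompose $i_{Q\cap M}(\delta\ten\chi)=\bigoplus\tau_l$ into irreducibles. The rational functions $\eta_{Q,\delta}(\chi x)$ and $\bigoplus\eta_{P,\tau_l}(x)$ of $x\in X_M$ are regular on $X_P^+$ and agree for unitary $x$. So they agree at $x=e^\nu$. Therefore $\xi$ acts on $i_{Q\cap M}(\delta\ten\chi)$ as the $(w,w')$ entry of $\eta_{Q,\delta}(\chi e^\nu)$. This is a smooth function of $\chi$, because $\chi e^\nu\in X_Q^+$.

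Apply Theorem \ref{T:HC} to $M$ and $\xi$, and twist the resulting sequence by $e^{-\nu}$. We get elements of $H_M$ whose action on $i_{Q\cap M}(\delta\ten\chi e^\nu)$ converges to the $(w,w')$ entry of $\eta_{Q,\delta}(\chi e^\nu)$, with all derivatives in the unitary variable $\chi$. These derivatives determine the Taylor coefficients of a holomorphic function. So the $(w,w')$ entry of $\eta$ on $N$ is a limit of operators in the image of $H_M$. That image is a subspace of a finite-dimensional space, hence closed.

\medskip
By Step 2 every entry of $\eta$ preserves $N'$, so $\eta$ preserves $Y'=\Ind N'$.
\end{proof}

By (F1), finitely many families $\calV$, attached to pairs $(P,\delta)$ with $\delta$ in the discrete series, contain every irreducible tempered $H$-module as a summand of a unitary fibre. Taking the product over them, we have embeddings of $Z$-modules
\[
J\subset\calE^I_{\mathcal J}(G)\subset\mathcal B:=\prod\End_{\CC(X_M)}\bigl(\calV\ten_{\CC[X_M]}\CC(X_M)\bigr).
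\]
Let $\grm\subset Z$ be a maximal ideal and $\widehat Z$ the completion at $\grm$. Each $\CC[X_M]$ is finite over $Z$. So $\widehat Z\ten_Z\CC[X_M]$ is the product of the completed local rings at the finitely many points $\chi\in X_M$ above $\grm$.

For each family and each such $\chi$, choose a parabolic $P'$ with Levi subgroup $M$ for which $\chi$ is positive. Matrices of formal power series at all these triples $(P',\delta,\chi)$ form a finite $\widehat Z$-module. By Lemma \ref{L:jets}, the Taylor expansion of $\eta$ lies in the $\grm$-adic closure of the image of $J$. Submodules of a finite $\widehat Z$-module are closed, so this expansion is the image of an element of $\widehat Z\ten_ZJ$.

The intertwining operators of (F2) commute with all elements of $\calE^I_{\mathcal J}(G)$, since they do so for generic unitary $\chi$. Use them to pass from each $P'$ back to $P$. We find that $1\ten\eta\in\widehat Z\ten_Z\mathcal B$ lies in the image of $\widehat Z\ten_ZJ$. In other words, the class of $\eta$ in $\mathcal B/J$ vanishes after tensoring with $\widehat Z$. This holds for every $\grm$, and $\widehat Z$ is faithfully flat over $Z_\grm$. So the class is zero, and $\eta\in J$. \qed

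\section{Appendix: the case of $SL(2)$}

This example is not used above. It illustrates the normalizations and the need for jets in Lemma \ref{L:jets}.

For $G=SL(2,F)$ the group $W_\aff$ is infinite dihedral, with generators $r_0,r_1$. The factor $J^0=\CC$ acts on the Steinberg module. The factor $J^1$ is the path algebra of the quiver with vertices $t_{r_0},t_{r_1}$ and arrows $t_{r_0r_1},t_{r_1r_0}$. Consider a two-dimensional module in which the arrows act by scalars $x$ and $y$, and write $xy=z+2+z^{-1}$. Then
\[
g_1=\begin{pmatrix}v+v^{-1}&x\\ y&v+v^{-1}\end{pmatrix},\qquad\det g_1=v^2+v^{-2}-z-z^{-1},
\]
and $T_{r_0}T_{r_1}$ has eigenvalues $z^{\pm1}$. So all the $b_k$ of Lemma \ref{L:weights} vanish.

At $z=v^2=q$ the module is simple over $J$. Its submodule $\ker g_1$ is the Steinberg module and its quotient is the trivial one, as Theorem \ref{T:simple} predicts. At $z=-1$ there are two one-dimensional simple $J$-modules, the summands of the reducible unitary principal series. The fibre of $J^1$ over this point of the centre is four-dimensional, with radical spanned by the arrows. Thus the values of $\eta$ on simple modules do not determine its class in the fibre.

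\end{document}
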